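\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{thr}{Theorem}[section]
\newtheorem*{thr*}{Theorem}
\newtheorem{prop}[thr]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thr]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the residue construction\\ of quantized Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Klyuev's description of a quantized BFN Coulomb branch by poles and residues, for every pair $G,N$. Near the generic point of an affine root hyperplane, the homology of the BFN space has a basis of classes lying over points and projective lines, and the residue conditions say that the coordinates in this basis are regular. The convolution product is not used. The argument determines the image for arbitrary flavors, and shows that Klyuev's description always holds for zero flavors.
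\end{abstract}

\section{Introduction}

Fix a connected complex reductive group $G$ and a finite-dimensional $G$-module $N$. To this pair Braverman, Finkelberg and Nakajima~\cite{BFN} attach the quantized Coulomb branch $\mc{A}_{G,N}$, the equivariant Borel--Moore homology of a space $\mc{R}$ lying over the affine Grassmannian of $G$. We specialize the loop rotation parameter $\hbar$ to $1$.

Let $T\subset G$ be a maximal torus with cocharacter lattice $Y$ and Weyl group $W$. Split $N$ into irreducible summands and give each summand a flavor, which is either a complex number or a variable. Let $\xi_1,\ldots,\xi_n$ be the weights of $N$ and $b_1,\ldots,b_n$ their flavors. Write $R$ for $\CC[\mf{t}]$ with the variable flavors adjoined. An {\it affine root} is a polynomial $\beta=\alpha+k$, where $\alpha$ is a root of $G$ and $k\in\Z$. Inverting all affine roots in $R$ gives a ring $R_{loc}$. The localization map embeds $\mc{A}_{G,N}$ into the algebra of difference operators
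\[
\mc{A}_{T,0,loc}=\bigoplus_{\lambda\in Y}R_{loc}\,r^{\lambda},\qquad r^{\lambda}P(t)=P(t+\lambda)r^{\lambda}.
\]
Klyuev found the image of this map, see Theorem~3.1 in~\cite{Kl}. The purpose of this paper is to prove his theorem directly.

Descriptions of this kind go back to the work of Ginzburg, Kapranov and Vasserot on Hecke algebras~\cite{GKV}. Klyuev and Vulakh~\cite{KV} treated a related algebra for $\SL(2)$. The pure $K$-theoretic case for $\GL_n$ is due to Schrader and Shapiro, see Proposition~2.7 in~\cite{SS}. Crisan~\cite{Cr} described Iwahori Coulomb branches by residues under a gluability assumption, and realized them and their spherical versions as intersections of two copies of the pure algebra.

For $\lambda\in Y$ and an affine root $\beta=\alpha+k$ put
\begin{equation}
\label{EqEuler}
E_{\lambda}=\prod_{i=1}^n\ \prod_{\xi_i(\lambda)\leq m<0}\bigl(\xi_i+b_i+m+\tfrac12\bigr),
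\qquad
s_{\beta}\lambda=s_{\alpha}(\lambda)+k\check{\alpha}.
\end{equation}
Only nonzero weights contribute to $E_\lambda$, so $E_{\lambda}\neq 0$. If $f$ has at most a simple pole along $\beta$, we write $\Res_{\beta}f=(\beta f)|_{\beta=0}$, a rational function on the hyperplane $\beta=0$. We say that there are {\it no cancellations} if no affine root divides any $E_{\lambda}$.

\begin{rem}
This is the most general hypothesis in~\cite{Kl}, see Remark~1.1 there. It holds for formal flavors and for generic flavors. It holds for all flavors when no $\xi_i$ is a nonzero multiple of a root.
\end{rem}

\begin{thr*}[Theorem~\ref{ThrImage}]
Denote by $S$ the set of all $W$-invariant $a=\sum a_{\lambda}r^{\lambda}\in\mc{A}_{T,0,loc}$ with the following two properties.
\begin{enumerate}
\item[(1)] For every $\lambda$ there is $d>0$ such that
\[
a_{\lambda}\in\frac{E_{\lambda}}{\prod_{\alpha>0}\prod_{|k|<d}(\alpha+k)}\,R.
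\]
\item[(2)] For every $\lambda$ and every affine root $\beta$ we have $\Res_{\beta}a_{\lambda}+\Res_{\beta}a_{s_{\beta}\lambda}=0$.
\end{enumerate}
If there are no cancellations, then the localization map identifies $\mc{A}_{G,N}$ with $S$.
\end{thr*}

The arguments in~\cite{GKV,SS,Kl} prove two inclusions separately, and~\cite{Cr} builds on~\cite{GKV}. One inclusion comes from the algebra structure, the other from bounding the poles of a leading coefficient. In~\cite{Kl} the first inclusion requires an action of $\mc{A}_{G,0}$ on invariant polynomials, the compatibility of this action with localization, and an interpolation argument. The second is proved for $N=0$ and then for general $N$.

We replace these steps with one change of basis. A given affine root $\beta$ occurs at most once among the weights of a Schubert cell. So, once the other affine roots are inverted, the class of each cell can be traded for the class of a point or of a line (Proposition~\ref{PropBasis}). The class of a line has only two terms (Proposition~\ref{PropLine}). Inverting a triangular $2\times 2$ matrix then gives both inclusions at once, for every $N$. Apart from the definitions, we use only the Bruhat decomposition and formal properties of Borel--Moore homology.

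The idea of working in codimension one is due to Chang and Skjelbred~\cite{CS}, and its form with points and lines is that of Goresky, Kottwitz and MacPherson~\cite{GKM}. It was applied to commutative Coulomb branches in~\cite{BFM}, in Theorem~5.26 of~\cite{BFN} and in~\cite{We}. We borrow the idea, but do not use the theorems of these papers on reduction to codimension one.

Our argument computes the image for all flavors (Proposition~\ref{PropAllFlavors}). As a corollary, the description by $S$ survives some cancellations:

\begin{thr*}[Theorem~\ref{ThrSpecial}]
If no $2b_i$ is a nonzero integer, then the localization map identifies $\mc{A}_{G,N}$ with $S$. In particular, this holds for every $G,N$ with zero flavors.
\end{thr*}

This covers, for example, $\Sp(2m)$ with massless fundamental matter, where cancellations do occur.

\begin{rem}
The statement in~\cite{Kl} pairs the divisor $\alpha-k$ with the coweight $s_{\alpha}(\lambda)+k\check{\alpha}$, while the proof of Proposition~2.1 there pairs it with $s_{\alpha}(\lambda)-k\check{\alpha}$. Our condition (2) is the latter, with $k$ replaced by $-k$. This is the sign that matches the commutation rule for $r^{\lambda}$. For instance, for $G=\PGL(2)$, $N=0$ and $r=r^{\check{\alpha}/2}$, the square of the minuscule monopole operator $\frac{1}{\alpha}(r-r^{-1})$ is
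\[
\frac{1}{\alpha(\alpha+1)}(r^{\check{\alpha}}-1)+\frac{1}{\alpha(\alpha-1)}(r^{-\check{\alpha}}-1),
\]
so $0$ and $\check{\alpha}$ are paired along $\alpha+1$.
\end{rem}

\section{Classes of points and lines}
\label{SecClasses}

In this section the flavors are arbitrary. We begin by recalling the definitions from Sections~2, 4 and~5 of~\cite{BFN}.

Let $O=\CC[[z]]$, $K=\CC((z))$ and $\Gr=G(K)/G(O)$. Let $\mc{T}$ be the vector bundle over $\Gr$ with fiber $gN(O)$ at $gG(O)$, and let $\mc{R}\subset\mc{T}$ be the closed subspace with fibers $gN(O)\cap N(O)$. It is $G(O)$-stable, hence is a vector bundle over each $G(O)$-orbit. Let $\bT$ be the product of $T$, the flavor torus and the double cover of the loop torus. It acts on these spaces, with the normalization that $z^mv$ has weight $\xi_i+b_i+(m+\frac12)\hbar$ when $v$ is the $i$-th weight vector of $N$. Our ring $R$ is the specialization of $\widetilde{R}=H^*_{\bT}(pt)$ at $\hbar=1$ and at the numerical flavors. We use the same letter for an element of $\widetilde{R}$ and its image in $R$.

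For a $\bT$-stable locally closed subvariety $X\subset\Gr$, let $\mc{R}_X$ be its preimage in $\mc{R}$ and let $H(X)=H^{\bT}_*(\mc{R}_X)$ be the equivariant Borel--Moore homology. By definition, it is computed after dividing the fibers by $gz^dN(O)$ for large $d$, so we are dealing with ordinary varieties and bundles of finite rank. Let $H(\Gr)$ be the direct limit of $H(X)$ over closed $X$, and put
\[
M=H(\Gr)\otimes_{\widetilde{R}}R,\qquad x_{\lambda}=[\mc{R}_{z^{\lambda}}]\in M.
\]
Passing from $T$-equivariant to $G$-equivariant homology amounts to taking $W$-invariants (Lemma~5.3 in~\cite{BFN}). By averaging over $W$, this commutes with specialization. Thus $\mc{A}_{G,N}=M^W$.

The classes $x_{\lambda}$ form a basis of $M\otimes_RR_{loc}$, as we will also see below. The localization map (Remark~5.23 and formula~(4.10) in~\cite{BFN}) is the restriction to $M^W$ of the injective $W$-equivariant map
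\begin{equation}
\label{EqLocalization}
\phi\colon M\otimes_RR_{loc}\to\mc{A}_{T,0,loc},\qquad
\phi\Bigl(\sum c_{\lambda}x_{\lambda}\Bigr)=\sum c_{\lambda}E_{\lambda}r^{\lambda}.
\end{equation}
Here $E_{\lambda}$ appears as the Euler class of $\mc{T}_{z^{\lambda}}/\mc{R}_{z^{\lambda}}=z^{\lambda}N(O)/(z^{\lambda}N(O)\cap N(O))$.

Next we recall the Bruhat decomposition, see for example~\cite{Ku}. An affine root $\beta=\alpha+k$ is {\it positive} if $k>0$, or if $k=0$ and $\alpha>0$. Exactly one of $\pm\beta$ is positive, and {\it distinct positive affine roots are not proportional}. Let $u_{\alpha}$ be the root homomorphisms of $G$, and let $U_{\beta}=\{u_{\alpha}(cz^k)\mid c\in\CC\}$. This group has $\bT$-weight $\beta=\alpha+k\hbar$, and it fixes $z^{\lambda}\in\Gr$ exactly when $\alpha(\lambda)\leq k$. Put
\[
\Phi_{\lambda}=\{\beta=\alpha+k\text{ positive}\mid\alpha(\lambda)>k\}.
\]
Then $\Gr$ is the disjoint union of the Iwahori orbits $C_{\lambda}$ of the points $z^{\lambda}$, $\lambda\in Y$. The closure of each orbit is a finite union of orbits. With a suitable order of factors, acting on $z^{\lambda}$ gives a $\bT$-equivariant isomorphism $\prod_{\beta\in\Phi_{\lambda}}U_{\beta}\cong C_{\lambda}$. In this way $C_{\lambda}$ becomes a linear representation of $\bT$ with origin $z^{\lambda}$. Its weights are the elements of $\Phi_{\lambda}$, each occurring once.

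\begin{prop}
\label{PropBasis}
Let $R'$ be a commutative $R$-algebra. For each $\lambda\in Y$ let $L_{\lambda}\subset C_{\lambda}$ be a subrepresentation such that all weights of $C_{\lambda}/L_{\lambda}$ are invertible in $R'$. Then the classes $[\overline{\mc{R}_{L_{\lambda}}}]$ form an $R'$-basis of $M\otimes_RR'$.
\end{prop}

\begin{proof}
List the elements of $Y$ as $\lambda_1,\lambda_2,\ldots$ so that every $X_j=C_{\lambda_1}\cup\dots\cup C_{\lambda_j}$ is closed, and let $\lambda=\lambda_j$. Since $\mc{R}_{C_{\lambda}}$ is a vector bundle over a linear representation, $H(C_{\lambda})$ is freely generated over $\widetilde{R}$ by $[\mc{R}_{C_{\lambda}}]$ and vanishes in odd degrees. By induction $H(X_j)$ also vanishes in odd degrees, and the long exact sequence reduces to
\[
0\to H(X_{j-1})\to H(X_j)\to H(C_{\lambda})\to 0.
\]
The last module is free, so this sequence stays exact after tensoring with $R'$. The class $[\overline{\mc{R}_{L_{\lambda}}}]\in H(X_j)$ restricts to $[\mc{R}_{L_{\lambda}}]=e\cdot[\mc{R}_{C_{\lambda}}]$, where $e$ is the product of the weights of $C_{\lambda}/L_{\lambda}$. Over $R'$ this is a free generator. Now use induction on $j$ and pass to the limit.
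\end{proof}

Taking $L_{\lambda}=C_{\lambda}$ we see that $M$ is free over $R$. Taking $L_{\lambda}=\{z^{\lambda}\}$ we recover the basis $x_{\lambda}$ of $M\otimes_RR_{loc}$. Our third choice will be $L_{\lambda}=U_{\beta}z^{\lambda}$, so we need the class of a line.

\begin{prop}
\label{PropLine}
Let $\beta\in\Phi_{\lambda}$ and $\mu=s_{\beta}\lambda$. Put $L=U_{\beta}z^{\lambda}$ and $y_{\beta,\lambda}=[\overline{\mc{R}_L}]\in M$. Then there is $Q\in R$ such that
\[
x_{\lambda}=\beta y_{\beta,\lambda}+Qx_{\mu}\qquad\text{and}\qquad E_{\lambda}\equiv QE_{\mu}\pmod{\beta}.
\]
\end{prop}

\begin{proof}
Write $\beta=\alpha+k$ and $l=\alpha(\lambda)-k>0$, so that $\mu=\lambda-l\check{\alpha}$. The identity
\[
\begin{pmatrix}1&t\\0&1\end{pmatrix}=
\begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}
\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}
\begin{pmatrix}t^{-1}&1\\-1&0\end{pmatrix}
\]
with $t=cz^{-l}$, $c\neq 0$, gives
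\[
u_{\alpha}(cz^k)z^{\lambda}G(O)=z^{\lambda}u_{\alpha}(cz^{-l})G(O)=z^{\lambda}u_{-\alpha}(c^{-1}z^{l})z^{-l\check{\alpha}}G(O).
\]
Letting $c\to\infty$ we get $\overline{L}=L\sqcup\{z^{\mu}\}$. Hence there is an exact sequence
\[
\widetilde{R}\,x_{\mu}=H(z^{\mu})\to H(\overline{L})\to H(L).
\]
The point $z^{\lambda}$ is the origin of the line $L$, which has weight $\beta$. So $x_{\lambda}-\beta y_{\beta,\lambda}$ restricts to zero in $H(L)$, and therefore equals $Qx_{\mu}$ for some $Q\in\widetilde{R}$. This is the first formula.

Now consider the $R$-linear map $M\to R$ that pushes a class forward to $\mc{T}$, restricts it to the zero section by the Thom isomorphism, and pushes the result to a point. The last step is defined because closed subvarieties of $\Gr$ are projective. This map sends each $x_{\nu}$ to the Euler class $E_{\nu}$. Applying it to the first formula gives the congruence.
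\end{proof}

\section{Description of the image}
\label{SecImage}

Let $\beta=\alpha+k$ be a positive affine root. The map $s_{\beta}$ is an involution of $Y$ that changes the sign of $\alpha(\lambda)-k$ and fixes $\lambda$ when $\alpha(\lambda)=k$. So each of its orbits contains exactly one $\mu$ with $\alpha(\mu)\leq k$. If $\alpha(\mu)<k$, let $Q_{\beta,\mu}$ be the polynomial $Q$ given by Proposition~\ref{PropLine} for $\lambda=s_{\beta}\mu$. If $\alpha(\mu)=k$, put $Q_{\beta,\mu}=1$. In both cases
\begin{equation}
\label{EqCongruence}
E_{s_{\beta}\mu}\equiv Q_{\beta,\mu}E_{\mu}\pmod{\beta}.
\end{equation}

\begin{prop}
\label{PropAllFlavors}
Let the flavors be arbitrary. An element $c=\sum c_{\lambda}x_{\lambda}$ of $M\otimes_RR_{loc}$ lies in $M$ if and only if, for each positive affine root $\beta=\alpha+k$, all $c_{\lambda}$ have at most simple poles along $\beta$ and
\begin{equation}
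\label{EqResidue}
\Res_{\beta}\bigl(c_{\mu}+Q_{\beta,\mu}\,c_{s_{\beta}\mu}\bigr)=0\quad\text{whenever }\alpha(\mu)\leq k.
\end{equation}
\end{prop}

\begin{proof}
Let $R_{\beta}$ be the ring of rational functions with no pole along $\beta$. An element of $R_{loc}$ that lies in every $R_{\beta}$ is a polynomial. Since $M$ is free, $c$ lies in $M$ if and only if it lies in $M\otimes_RR_{\beta}$ for every positive $\beta$.

Fix $\beta$ and apply Proposition~\ref{PropBasis} with $R'=R_{\beta}$ and $L_{\lambda}=U_{\beta}z^{\lambda}$. This is the line of weight $\beta$ in $C_{\lambda}$ if $\alpha(\lambda)>k$, and the origin otherwise. In both cases the weights of $C_{\lambda}/L_{\lambda}$ are positive affine roots different from $\beta$, so they are invertible in $R_{\beta}$. We get a basis of $M\otimes_RR_{\beta}$:
\[
y_{\beta,\lambda}\quad\text{for }\alpha(\lambda)>k,\qquad\qquad x_{\mu}\quad\text{for }\alpha(\mu)\leq k.
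\]
Let us expand $c$ in this basis, one orbit of $s_{\beta}$ at a time. By Proposition~\ref{PropLine}, an orbit $\{\lambda,\mu\}$ with $\alpha(\mu)<k$ contributes
\[
c_{\lambda}x_{\lambda}+c_{\mu}x_{\mu}=(\beta c_{\lambda})\,y_{\beta,\lambda}+(c_{\mu}+Q_{\beta,\mu}c_{\lambda})\,x_{\mu}.
\]
The two coordinates belong to $R_{\beta}$ exactly when $c_{\lambda}$ and $c_{\mu}$ have at most simple poles along $\beta$ and~\eqref{EqResidue} holds. A one-element orbit $\{\mu\}$ contributes $c_{\mu}x_{\mu}$. Here $c_{\mu}\in R_{\beta}$ exactly when the pole is at most simple and $\Res_{\beta}(2c_{\mu})=0$, which is again~\eqref{EqResidue}.
\end{proof}

\begin{thr}
\label{ThrImage}
If there are no cancellations, then the localization map identifies $\mc{A}_{G,N}$ with $S$.
\end{thr}

\begin{proof}
Take $a=\sum a_{\lambda}r^{\lambda}\in\mc{A}_{T,0,loc}$ and put $c_{\lambda}=a_{\lambda}/E_{\lambda}$. Condition (1) says precisely that all $c_{\lambda}$ lie in $R_{loc}$ and have at most simple poles. Suppose this is the case. For a positive $\beta=\alpha+k$ and $\alpha(\mu)\leq k$, the congruence~\eqref{EqCongruence} gives
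\begin{equation}
\label{EqCompare}
\Res_{\beta}a_{\mu}+\Res_{\beta}a_{s_{\beta}\mu}=E_{\mu}|_{\beta=0}\cdot\Res_{\beta}\bigl(c_{\mu}+Q_{\beta,\mu}\,c_{s_{\beta}\mu}\bigr).
\end{equation}
These pairs $(\beta,\mu)$ account for all of condition (2), since that condition is unchanged under $\beta\mapsto-\beta$ and under $\lambda\mapsto s_{\beta}\lambda$. There are no cancellations, so $E_{\mu}|_{\beta=0}\neq 0$ and (2) is equivalent to~\eqref{EqResidue}.

By Proposition~\ref{PropAllFlavors} and~\eqref{EqLocalization}, conditions (1) and (2) therefore describe $\phi(M)$. As $\phi$ is injective and $W$-equivariant, $\phi(M^W)=\phi(M)^W=S$.
\end{proof}

\section{Special flavors}
\label{SecSpecial}

The hypothesis of Theorem~\ref{ThrImage} was used only to divide by $E_{\mu}|_{\beta=0}$ in~\eqref{EqCompare}, where $\beta=\alpha+k$ is positive and $\alpha(\mu)\leq k$. Cancellations for other pairs $(\beta,\mu)$ do no harm.

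\begin{thr}
\label{ThrSpecial}
If no $2b_i$ is a nonzero integer, then the localization map identifies $\mc{A}_{G,N}$ with $S$.
\end{thr}

\begin{proof}
Suppose that a positive $\beta=\alpha+k$ divides $E_{\mu}$, where $\alpha(\mu)\leq k$. Then
\[
\xi_i+b_i+m+\tfrac12=q(\alpha+k)
\]
for some $i$, some number $q$ and some integer $m$ with $\xi_i(\mu)\leq m<0$. In particular, $b_i$ is a number, $\xi_i=q\alpha$ and $b_i+m+\frac12=qk$. Since $2q=\xi_i(\check{\alpha})$ is an integer, so is $2b_i$, hence $b_i=0$. Now $qk=m+\frac12<0$ and $k\geq 0$, so $q<0$. This gives $\xi_i(\mu)=q\alpha(\mu)\geq qk>m$, a contradiction. So $E_{\mu}|_{\beta=0}\neq 0$ in~\eqref{EqCompare}, and the proof of Theorem~\ref{ThrImage} applies.
\end{proof}

\begin{rem}
For the remaining flavors the image is still given by Proposition~\ref{PropAllFlavors}, and the condition there is explicit. Indeed, only $Q_{\beta,\mu}|_{\beta=0}$ matters. For formal flavors this polynomial equals $(E_{s_{\beta}\mu}/E_{\mu})|_{\beta=0}$ by~\eqref{EqCongruence}. Since $Q_{\beta,\mu}$ was constructed over $\widetilde{R}$, its value at numerical flavors is obtained by substitution into this polynomial.

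The image can then be smaller than $S$. Take $G=\SL(2)$ and $N=\CC^2$ with flavor $-\frac12$. We have $E_{\check{\alpha}}=-\frac12(\alpha+2)$ and $E_{-\check{\alpha}}=\frac12(\alpha-2)$, so $a=r^{\check{\alpha}}+r^{-\check{\alpha}}$ belongs to $S$. However, $c_{\check{\alpha}}=-2/(\alpha+2)$ violates~\eqref{EqResidue} for $\beta=\alpha+2$ and $\mu=\check{\alpha}$. Hence $a$ is not in the image of $\mc{A}_{G,N}$.
\end{rem}

\end{document}
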